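# The local limit of the nonlocal generalized Aw–Rascle–Zhang model: general kernels, sharp rate, and discontinuous markers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marconi and Spinolo proved that the nonlocal generalized Aw–Rascle–Zhang system converges to the local one for the exponential kernel, a concave and nearly affine velocity, and a marker with two bounded derivatives. We prove convergence for general monotone kernels, $C^1$ velocities without concavity, bounded integrable densities, and Lipschitz markers. For compactly supported densities every monotone kernel is allowed. The averaged density converges strongly, uniformly on bounded time intervals. For kernels with a finite first moment, the marker and the cumulative density converge at the rate $\sqrt\varepsilon$, which is sharp. We also obtain the limit for markers with jumps. The strong convergence theorem is new even for the scalar model.

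## 1. Introduction

### 1.1. Setting

Let $\omega:(0,\infty)\to[0,\infty)$ be bounded and nonincreasing, with $\int\omega=1$. Put $A_\varepsilon g(x)=\int_0^\infty g(x+\varepsilon s)\omega(s)\,ds$. The model of [1], where $\eta(x)=\omega(-x)$, is
$$
\partial_t\rho_\varepsilon+\partial_x(\rho_\varepsilon v_\varepsilon)=0,\qquad \partial_tu_\varepsilon+v_\varepsilon\partial_xu_\varepsilon=0,\qquad v_\varepsilon=V(\xi_\varepsilon,u_\varepsilon),\quad \xi_\varepsilon=A_\varepsilon\rho_\varepsilon. \tag{1}
$$
Its formal limit is
$$
\rho_t+f(\rho,u)_x=0,\qquad u_t+V(\rho,u)u_x=0,\qquad f(\rho,u)=\rho V(\rho,u). \tag{2}
$$
We fix a compact interval $I$ and assume that, for some $K\ge0$,
$$
V\in C^1([0,1]\times I),\qquad V(1,\cdot)=0,\qquad V_\rho\le0,\qquad 0\le V_u\le K|V_\rho|. \tag{V}
$$
The last inequality holds for some $K$ whenever $V_\rho<0$. Set $V=0$ for $\rho>1$, $\bar v=\max V$, and $C_V=\max\{\|V_\rho\|_\infty,\|V_u\|_\infty\}$.

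The initial data satisfy
$$
0\le\rho_0\le1,\qquad 0<\bar m=\int\rho_0<\infty,\qquad u_0=U(M_0),\qquad M_0(x)=\int_{-\infty}^x\rho_0 .
$$
The *marker* $U:[0,\bar m]\to I$ is extended to $\mathbb R$ by constants. The hypothesis $u_0'=z_0\rho_0$, $|z_0|\le L$, of [1] says exactly that $u_0$ has this form with $U$ being $L$-Lipschitz. We write $M_\varepsilon=\int_{-\infty}^x\rho_\varepsilon$ and $M=\int_{-\infty}^x\rho$.

In a *solution* of (1) or (2), the density is nonnegative and bounded, and $u$ is $I$-valued and Lipschitz, on each strip $[0,T]\times\mathbb R$. The first equation holds in distributions with its initial datum. The second holds a.e., with $u(0)=u_0$. Let
$$Q(a,b,u)=\operatorname{sgn}(a-b)\,(f(a,u)-f(b,u)).$$
A solution of (2) is an *entropy solution* if $\rho\le1$ and
$$
\partial_t|\rho-k|+\partial_xQ(\rho,k,u)+\operatorname{sgn}(\rho-k)f_u(k,u)u_x\le0\qquad\text{for all }k\in[0,1]. \tag{3}
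$$

### 1.2. Previous results

For system (1), the best result known to us is [1, Theorem 1.2]. It assumes:

- $\omega(s)=e^{-s}$;
- $V\in C^2$, $V_\rho\le-\alpha_V<0$, $-\beta_V\le V_{\rho\rho}\le0$, and $\alpha_V^2>54\beta_V^2$;
- $\rho_0\in BV$ and $U\in W^{2,\infty}(0,\bar m)$.

At each time it gives $\rho_\varepsilon\to\rho$ weakly\*, $\xi_\varepsilon\to\rho$ in $L^1_{\rm loc}$, and $u_\varepsilon\to u$ uniformly, without a rate. Uniqueness for (2) with such data is proved in [2]. Amadori, Chiarello, Cipollone, Gong and Keimer [3] treat a different system, in which the velocity is averaged. Their singular limit also uses the exponential kernel.

More is known in the scalar case, where $U$ is constant.

- Colombo, Crippa, Marconi and Spinolo [4] prove strong convergence of $\xi_\varepsilon$, with a rate, for convex kernels and $BV$ data. De Nitti and Huang [5] add convergence of $\rho_\varepsilon$.
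- Coclite, De Nitti and Huang [6] prove strong convergence for $L^1\cap L^\infty$ data when the flux is affine on no interval. Their kernel is either strictly monotone, or equal to $\mathbf 1_{(0,1)}$ with $V=1-\rho$.
- Keimer and Pflug [7] use Hamilton–Jacobi equations to prove weak\* convergence for all monotone kernels, with a rate for convex or concave fluxes.

### 1.3. New results

Let $\omega'$ denote the a.e. derivative of $\omega$, and set
$$
\gamma=\int\min\{\omega,|\omega'|\},\qquad \omega_1=\int s\,\omega(s)\,ds\le\infty,\qquad \Theta(r)=\int\min\{1,rs\}\,\omega(s)\,ds .
$$
Then $\gamma>0$ unless $\omega'=0$ a.e., and $\gamma=1$ for the exponential kernel. Also $\Theta(r)\le\omega_1r$, and $\Theta(r)\to0$ as $r\to0$ for every kernel.

**Theorem 1.** *Let $U$ be $L$-Lipschitz, and assume one of the following:*

- *(a) $\gamma>0$;*
- *(b) $\rho_0$ is supported in a bounded interval $[x_-,x_+]$;*
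- *(c) $U$ is nondecreasing.*

*Then the following statements hold.*

*(i) For $\varepsilon\le\varepsilon_0(\omega,KL)$, system (1) has a unique global solution. It satisfies $0\le\xi_\varepsilon\le1$. In the three cases, $\rho_\varepsilon$ is bounded respectively by*
$$
(\gamma-KL\varepsilon)^{-1},\qquad e^{2KL(x_+-x_-+\bar vt)},\qquad 1 .
$$

*(ii) System (2) has exactly one entropy solution $(\rho,u)$, and $\xi_\varepsilon\to\rho$ in $C([0,T];L^1(\mathbb R))$ for every $T$.*

*(iii) We have $|u_\varepsilon-u|\le L|M_\varepsilon-M|$ and, for all $t,\kappa>0$,*
$$
\|M_\varepsilon(t)-M(t)\|_\infty\le\kappa+C_Vt\,\big(6L\kappa+4\Theta(\varepsilon/\kappa)\big).
$$
*In particular, if $\omega_1<\infty$,*
$$
\|M_\varepsilon(t)-M(t)\|_\infty\le4\sqrt{C_V\,\omega_1\,\varepsilon t\,(1+6C_VLt)} .
$$

*(iv) If $\gamma>0$ and $V_\rho<0$, then $\rho_\varepsilon\to\rho$ strongly in $L^1((0,T)\times\mathbb R)$.*

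Case (a) covers the setting of [1, Theorem 1.2]. It removes the exponential form of the kernel, all conditions on $V_{\rho\rho}$, the $BV$ assumption, and the second derivative of $U$. Cases (b) and (c) allow every kernel. Case (c) includes the scalar model, where we obtain strong convergence for every kernel and every nonincreasing $C^1$ velocity, with no nonlinearity condition on the flux. Section 7 shows that the exponent $1/2$ is optimal and that the condition $V_u\le K|V_\rho|$ cannot be omitted.

Our second theorem allows contact discontinuities in the limit. Let $U\in BV$ be right-continuous, and continuous at $0$ and $\bar m$. Let $U_*$ and $U^*$ be its lower and upper semicontinuous envelopes.

Let $\mathcal M$ be the set of Lipschitz functions on $[0,\infty)\times\mathbb R$ with $M(0)=M_0$, $0\le M_x\le1$ and $0\le-M_t\le\bar vM_x$. Following Ishii's definition for discontinuous Hamiltonians, we call $M\in\mathcal M$ a *viscosity solution* of
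$$
M_t+f(M_x,U(M))=0 \tag{4}
$$
if, for every $\varphi\in C^1$ and at positive times,

- $\varphi_t+f(\varphi_x,U_*(M))\le0$ at local maxima of $M-\varphi$;
- $\varphi_t+f(\varphi_x,U^*(M))\ge0$ at local minima of $M-\varphi$.

Since (1) is posed for Lipschitz markers, we use $U_h(m)=\frac1{2h}\int_{m-h}^{m+h}U$ in the nonlocal problem. The width $h$ may be of the same order as $\varepsilon$.

**Theorem 2.** *Let $U$ be as above. Assume that no downward jump lies on an empty stretch of road:*
$$
U(m+)<U(m-)\quad\Longrightarrow\quad M_0^{-1}(m)\text{ is a single point}. \tag{G}
$$
*Then (4) has exactly one viscosity solution $M$. The pair $(\rho,u)=(M_x,U(M))$ solves the conservative system $\rho_t+f_x=0$, $(\rho u)_t+(uf)_x=0$.*

*Let $\gamma>0$, and let $0<h=h(\varepsilon)\to0$ with $h\ge K|I|\varepsilon/\gamma$. Then (1) with marker $U_h$ has a global solution with $\rho_\varepsilon\le2/\gamma$, and the following hold for every $T$.*

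*(i) $M_\varepsilon\to M$ uniformly on $[0,T]\times\mathbb R$.*

*(ii) Suppose that $\omega_1<\infty$, that $U$ is piecewise Lipschitz with finitely many jumps, and that $\rho_0$ is bounded away from zero near the position of each downward jump. Then, for small $\varepsilon$,*
$$\|M_\varepsilon(t)-M(t)\|_\infty\le C(1+t)(\sqrt\varepsilon+h).$$

*(iii) If each $f(\cdot,w)$, $w\in I$, is affine on no interval, then $\xi_\varepsilon\to\rho$ and $\xi_\varepsilon u_\varepsilon\to\rho u$ in $L^1((0,T)\times\mathbb R)$.*

**Method and credit.** The entropy balance in Section 3 extends the scalar computation of [4, 6]. The main new ingredient is a Liouville theorem (Lemma 3), which turns entropy dissipation into control of $v_\varepsilon$ at scale $\varepsilon$ for every kernel. We then use DiPerna's measure-valued method [8] and Kruzhkov's doubling [9], treating rough coefficients in the spirit of [10].

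The Hamilton–Jacobi viewpoint appears for the scalar model in [7], and quadratic penalization for error estimates goes back to [11]. Our comparison argument adds a relabelling of the cars, which handles jumps of $U$.

## 2. Global existence: proof of Theorem 1(i)

Let $\mu$ be the finite measure on $(0,\infty)$ with $\omega(s)=\mu((s,\infty))$ a.e., and let $|\mu|$ be its mass. Then $\int s\,d\mu=1$ and $\mu\ge|\omega'|\,ds$. Write $g^s(t,x)=g(t,x+\varepsilon s)$. For bounded $g$ and Lipschitz $N$, Fubini's theorem gives
$$
\varepsilon\,\partial_xA_\varepsilon g=\int(g^s-g)\,d\mu(s),\qquad \varepsilon A_\varepsilon N_x=\int(N^s-N)\,d\mu(s). \tag{5}
$$
In Sections 2 and 3 we drop the index $\varepsilon$ from $\rho,u,\xi,v$.

For any solution, (5) and the identity $\xi_t=-\partial_xA_\varepsilon(\rho v)$ show that $\xi$ and $v$ are Lipschitz in $(t,x)$. If $X$ is the flow of $v$, system (1) is therefore equivalent to
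$$
M_\varepsilon(t,X(t,a))=M_0(a),\qquad u=U(M_\varepsilon).
$$
In particular,
$$
M_0(x-\bar vt)\le M_\varepsilon(t,x)\le M_0(x). \tag{6}
$$

**Local existence and uniqueness.** Let $N_0$ be bounded, nondecreasing and $R$-Lipschitz. Consider the bounded continuous functions $N$ on $[0,\tau]\times\mathbb R$ that are nondecreasing and $2R$-Lipschitz in $x$, with the supremum metric.

By (5), the map $N\mapsto b[N]=V(A_\varepsilon N_x,U(N))$ is Lipschitz in this metric, with some constant $C_\varepsilon$. Applying this to translates shows that $b[N]$ is $2RC_\varepsilon$-Lipschitz in $x$. Let $X_N$ be its flow.

If $e^{2RC_\varepsilon\tau}=2$, the map $N\mapsto N_0\circ X_N^{-1}$ preserves our space and has Lipschitz constant at most $2RC_\varepsilon\tau=\log2<1$. Hence a unique local solution exists, and it continues as long as $\rho$ stays bounded.

**The bound $\xi\le1$.** While $\xi>1$ along a characteristic, that characteristic rests at a point $x$, and $M_\varepsilon(t,x)$ is constant. Each $M_\varepsilon(t,x+\varepsilon s)$ is nonincreasing in $t$, because $v\ge0$. By (5), $\xi(t,x)$ is then nonincreasing. Since $\xi(0)\le1$, it never exceeds $1$.

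**The bound on $\rho$.** We use only $U'\ge-L$, so in case (c) we may take $L=0$ here. Along a.e. characteristic,
$$
\dot\rho=-\rho v_x\le\rho\,|V_\rho|\,(\xi_x+KL\rho). \tag{7}
$$
In the three cases, define respectively
$$B=(\gamma-KL\varepsilon)^{-1},\qquad B=e^{2KL(x_++\bar vt-x)},\qquad B=1.$$
In case (a) assume $2KL\varepsilon\le\gamma$. In case (b) assume $\int e^{-2KL\varepsilon s}\omega(s)\,ds\ge\frac12$. Then $\rho_0\le B(0,\cdot)$, and $B$ is nondecreasing along characteristics.

Let $e(t)=\|(\rho-B)_+(t)\|_\infty$. We claim that
$$
\varepsilon(\xi_x+KL\rho)\le(|\mu|+KL\varepsilon)\,e(t)\qquad\text{a.e. on }\{\rho>B\}. \tag{8}
$$
In case (a), put $g=\min\{\omega,|\omega'|\}$. Then $\int\rho^sg\,ds\le\xi\le1$, and $\mu-g\,ds$ is a nonnegative measure. Thus
$$
\varepsilon\xi_x\le1+(|\mu|-\gamma)(B+e)-|\mu|B\le-KL\varepsilon B+|\mu|e .
$$
In cases (b) and (c),
$$
\varepsilon\xi_x\le\int(B^s-B)\,d\mu+|\mu|e=-2KL\varepsilon B\int e^{-2KL\varepsilon s}\omega(s)\,ds+|\mu|e\le-KL\varepsilon B+|\mu|e .
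$$
Since $\rho\le B+e$, this proves (8).

By (7) and (8), $e(t)\le C\int_0^te$ on every compact interval of existence. Hence $e=0$. In case (b) the density vanishes for $x<x_-$. The stated bounds and global existence follow. ∎

## 3. Entropy dissipation and a Liouville theorem

Fix $T$ and let $\Omega=(0,T)\times\mathbb R$. Local convergence refers to bounded subsets of $\Omega$. In this section the Lipschitz marker $U_\varepsilon$ may depend on $\varepsilon$. We assume only that $\rho\le B$ and $\operatorname{TV}(U_\varepsilon)\le C$, with constants independent of $\varepsilon$. Thus $\int|u_x|\,dx\le C$.

The primitive of $\xi$ is $A_\varepsilon M_\varepsilon$, and $A_\varepsilon M_\varepsilon-M_\varepsilon\to0$ uniformly. By (6), both $\rho$ and $\xi$ have uniformly small $L^1$ tails for $t\le T$ and small $\varepsilon$. We refer to this as *tightness*.

### 3.1. The entropy balance

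For $\alpha\in C^2([0,1])$, define the following functions of $(\lambda,u)$:
$$
H=\int_0^\lambda\alpha''(k)V(k,u)\,dk,\qquad J=\alpha'V-H,\qquad P=\int_0^\lambda H(k,u)\,dk,
$$
$$
q=\lambda J+P=\alpha'f-\int_0^\lambda\alpha''f\,dk=\int_0^\lambda\alpha'f_\rho\,dk,\qquad \Sigma=P_u-\lambda H_u=-\int_0^\lambda\alpha''f_u\,dk .
$$
Also put
$$
D(a,b,u)=\int_a^b\alpha''(k)\big(V(k,u)-V(b,u)\big)\,dk .
$$
If $\alpha$ is convex, then $D\ge0$. For $\alpha=\lambda^2/2$,
$$
|V(a,u)-V(b,u)|^2=2\int_a^b\big(V(k,u)-V(b,u)\big)|V_\rho(k,u)|\,dk\le2C_VD(a,b,u). \tag{9}
$$

Below, omitted arguments are $(\xi,u)$. By (5),
$$-\varepsilon\,\partial_t\alpha(\xi)=\int\alpha'(\xi)(\rho^sv^s-\rho v)\,d\mu .$$
Substitute the identities
$$
\alpha'(\xi)v^s=D(\xi,\xi^s,u^s)+J^s+H(\xi,u^s),\qquad \alpha'(\xi)v=J+H,
$$
and use (5) and $H\xi_x=\partial_xP-P_uu_x$. This gives
$$
\partial_t\alpha(\xi)+\partial_x\big[A_\varepsilon(\rho J)+P\big]=-\mathcal D_\varepsilon+\mathcal S_\varepsilon, \tag{10}
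$$
where
$$
\mathcal D_\varepsilon=\frac1\varepsilon\int\rho^sD(\xi,\xi^s,u^s)\,d\mu,\qquad
\mathcal S_\varepsilon=P_uu_x-\frac1\varepsilon\int\rho^s\big[H(\xi,u^s)-H(\xi,u)\big]\,d\mu .
$$
Since $\|u^s-u\|_{L^1(\mathbb R)}\le C\varepsilon s$ and $\int s\,d\mu=1$, we have $\|\mathcal S_\varepsilon(t)\|_{L^1}\le C$. For convex $\alpha$ with $\alpha(0)=0$, and $t'\le t$, it follows that
$$
\int\alpha(\xi(t))\,dx+\int_{t'}^t\!\!\int\mathcal D_\varepsilon\le\int\alpha(\xi(t'))\,dx+C(t-t'). \tag{11}
$$

### 3.2. Rigidity

The dissipation sees only shifts in the support of $\mu$, which may be a single point. It also degenerates at vacuum. The next lemma overcomes both difficulties.

**Lemma 3.** *Let $0\le r\in L^\infty(\mathbb R)$, $\zeta=A_1r\le1$, $w\in I$, and $W=V(\zeta,w)$. Suppose that*
$$r(y+s)\big(W(y+s)-W(y)\big)=0\qquad\text{for }dy\otimes\mu\text{-a.e. }(y,s).$$
*Then $W$ is constant.*

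*Proof.* The derivative of a Lipschitz function vanishes a.e. on its zero set. Applying this to $W(\cdot+s)-W$ gives $r(y+s)W'(y)=(rW')(y+s)$ for $dy\otimes\mu$-a.e. $(y,s)$. By (5),
$$
W'\zeta'=\int\big[(rW')(\cdot+s)-rW'\big]\,d\mu(s)=Y',\qquad Y=A_1(rW').
$$
Since $V_\rho\le0$, we have $|W'|^2\le-C_VW'\zeta'=-C_VY'$ and $Y'\le0$. The function $Y$ is bounded, so $W'\in L^2(\mathbb R)$. Young's inequality then gives $Y\in L^2(\mathbb R)$. A monotone function in $L^2(\mathbb R)$ is zero. Hence $W'=0$. ∎

Call a uniformly bounded family $g_\varepsilon$ *slow* if $g_\varepsilon^s-g_\varepsilon\to0$ in $L^1_{\rm loc}$ for each $s\in\mathbb R$. Products of slow families are slow, and $u_\varepsilon$ is slow.

Let $\mathcal G$ be the set of $G\in C([0,1]\times I)$ such that $G(\cdot,w)$ is constant on every interval where $V(\cdot,w)$ is constant. On such an interval $V_\rho=V_u=0$, by (V). Therefore $V,J,H_u,\Sigma\in\mathcal G$.

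**Proposition 4.** *If $G\in\mathcal G$, then $G(\xi_\varepsilon,u_\varepsilon)$ is slow.*

*Proof.* Consider the pairs $(r,w)$ with $0\le r\le B$, $\zeta=A_1r\le1$ and $w\in I$. With the weak\* topology on $r$, they form a compact metrizable space. Convergence in this space implies locally uniform convergence of $\zeta$. Since $\mu$ is finite, the functions
$$
F_n(r,w)=\int\!\!\int_{-n}^nr(y+s)\,\big|V(\zeta(y+s),w)-V(\zeta(y),w)\big|^2\,dy\,d\mu(s)
$$
are continuous.

Fix $s_0\in\mathbb R$ and $\sigma>0$. By Lemma 3, the increasing open sets $\{F_n>1/n\}$ cover the compact set
$$\{(r,w):|G(\zeta(s_0),w)-G(\zeta(0),w)|\ge\sigma\}.$$
So one of them covers it. Fix that $n$, and take $r=\rho(t,x+\varepsilon\,\cdot)$ and $w=u(t,x)$. By (9), with $\alpha=\lambda^2/2$,
$$
F_n\le C\varepsilon\int_{-n}^n\mathcal D_\varepsilon^{\,y}\,dy+C\int\!\!\int_{-n}^n|u^{y+s}-u|\,dy\,d\mu(s).
$$
The right side tends to zero in $L^1_{\rm loc}$, by (11) and dominated convergence. Thus $G(\xi^{s_0},u)-G(\xi,u)\to0$ locally in measure. Since $u$ is slow, the claim follows. ∎

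We write $\rightharpoonup$ for convergence in distributions.

**Lemma 5.** *Let $g$ be slow. Let $w$, $n$ and $\varepsilon n_x$ be uniformly bounded families. Then $A_\varepsilon(\rho g)-\xi g\to0$ in $L^1_{\rm loc}$, and*
$$
g\,(w^s-w)\rightharpoonup0\ \text{ for each }s,\qquad g\,(\xi-\rho)\rightharpoonup0,\qquad g\,\varepsilon n_x\rightharpoonup0 .
$$

*Proof.* We have $A_\varepsilon(\rho g)-\xi g=\int\rho^s(g^s-g)\omega\,ds$, which tends to zero by dominated convergence. For a test function $\varphi$,
$$\iint\varphi g\,(w^s-w)=\iint\big((\varphi g)^{-s}-\varphi g\big)w\to0 .$$
Taking $w=\rho$ and integrating against $\omega(s)\,ds$ gives the second weak limit. Taking $w=\varepsilon n_x$ and averaging over $s\in[0,R]$ gives
$$g\,\varepsilon n_x-g\,(n^R-n)/R\rightharpoonup0 .$$
Now let $R\to\infty$. ∎

In particular, the flux in (10) satisfies
$$
A_\varepsilon(\rho J)+P-q(\xi,u)\to0\qquad\text{in }L^p_{\rm loc}\text{ for all }p<\infty. \tag{12}
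$$

**Lemma 6.** *If $\gamma>0$ and $V_\rho<0$, then $\rho_\varepsilon-\xi_\varepsilon\to0$ in $L^1(\Omega)$.*

*Proof.* Now $\mathcal G$ contains all continuous functions, so $g=|V_\rho(\xi,u)|\ge c>0$ is slow. Since $v$ is Lipschitz,
$$
\partial_t(\rho\log\rho)+\partial_x(v\rho\log\rho)=-\rho v_x=g\rho\,\xi_x-\rho V_uu_x .
$$
Multiplying by $\varepsilon$ gives $g\rho\,\varepsilon\xi_x\rightharpoonup0$. By (5),
$$
2\rho\,\varepsilon\xi_x=\int\big((\rho^2)^s-\rho^2\big)\,d\mu-\int|\rho^s-\rho|^2\,d\mu .
$$
Lemma 5 therefore gives $\int|\rho^s-\rho|^2\,d\mu\to0$ in $L^1_{\rm loc}$.

Every sequence $\varepsilon\to0$ thus has a subsequence along which $\rho^s-\rho\to0$ in $L^1_{\rm loc}$ for $\mu$-a.e. $s$. The shifts $s\in\mathbb R$ with this property form an additive group. Since $\gamma>0$, this group contains a set of positive Lebesgue measure. By Steinhaus' theorem it equals $\mathbb R$. Integrate against $\omega$ and use tightness. ∎

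## 4. Strong convergence for Lipschitz markers

We restore the index $\varepsilon$.

**Proposition 7.** *Under the assumptions of Theorem 1, every sequence $\varepsilon\to0$ has a subsequence along which $\xi_\varepsilon\to\rho$ in $C([0,T];L^1)$ for every $T$, where $(\rho,U(M))$ is an entropy solution.*

*Proof.* By (6) and the Arzelà–Ascoli theorem, we may assume $M_\varepsilon\to M$ uniformly on strips. Put $\rho=M_x$ and $u=U(M)$. Choose a Borel representative with $|U'|\le L$ and set $z=U'(M)$. Then $u_x=z\rho$ a.e.

Along a further subsequence, represent the Young measure of $\xi_\varepsilon$ by its quantile function $\varrho(t,x,\theta)\in[0,1]$. Thus, for continuous $G$,
$$
G(\xi_\varepsilon,u_\varepsilon)\rightharpoonup\langle G(\varrho,u)\rangle:=\int_0^1G(\varrho,u)\,d\theta,\qquad \langle\varrho\rangle=\rho .
$$
Set $\Delta=\langle|\varrho-\rho|\rangle$. Our goal is $\Delta=0$. Lemma 5 with $g=v_\varepsilon$ already gives $\rho_t+\langle f(\varrho,u)\rangle_x=0$.

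**Step 1: the source satisfies $\mathcal S_\varepsilon\rightharpoonup z\langle\varrho\,\Sigma(\varrho,u)\rangle$.** We have
$$
\mathcal S_\varepsilon=P_u\,U'(M_\varepsilon)\rho_\varepsilon-\int\rho_\varepsilon^s\int_0^sH_u(\xi_\varepsilon,u_\varepsilon^a)\,\big(U'(M_\varepsilon)\rho_\varepsilon\big)^a\,da\,d\mu(s).
$$
Choose a continuous $Z$ with $\|Z-U'\|_{L^1(0,\bar m)}\le\sigma$. The substitution $m=M_\varepsilon(t,x)$ gives $\int|Z-U'|(M_\varepsilon)\,\rho_\varepsilon\,dx\le\sigma$, and the same holds for $M$ and $\rho$. Replacing $U'$ by $Z$ therefore changes both $\mathcal S_\varepsilon$ and its claimed limit by at most $C\sigma$ in $L^\infty_tL^1_x$.

Let $n_s=(M_\varepsilon^s-M_\varepsilon)/\varepsilon$, so that $0\le n_s\le Bs$. By uniform continuity and $\int s\,d\mu=1$, the modified source differs by a uniform $o(1)$ from
$$
Z(M)\Big[P_u\,\rho_\varepsilon-H_u\int\rho_\varepsilon^s\,n_s\,d\mu\Big].
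$$
Now $\rho_\varepsilon^sn_s=\rho_\varepsilon n_s+\varepsilon\partial_x(n_s^2/2)$ and $\int n_s\,d\mu=\xi_\varepsilon$. So this expression equals
$$
Z(M)\,\Sigma(\xi_\varepsilon,u_\varepsilon)\,\rho_\varepsilon-\int Z(M)\,H_u(\xi_\varepsilon,u_\varepsilon)\,\varepsilon\partial_x(n_s^2/2)\,d\mu(s).
$$
The families $Z(M)\Sigma$ and $Z(M)H_u$ are slow. By Lemma 5, the first term tends to $Z(M)\langle\varrho\Sigma\rangle$. The integrand in the second term is bounded by $Cs$ and tends weakly to zero for each $s$. Letting $\sigma\to0$ proves the claim.

**Step 2: entropy inequalities and the initial trace.** By (10), (12) and Step 1, for convex $\alpha$,
$$
\partial_t\langle\alpha(\varrho)\rangle+\partial_x\langle q(\varrho,u)\rangle\le\langle\Sigma(\varrho,u)\rangle\,u_x+L\|\Sigma\|_\infty\Delta .
$$
Take $\alpha=\sqrt{(\lambda-k)^2+\delta^2}$ and let $\delta\to0$. Then $\|\Sigma\|_\infty\le2\|f_u\|_\infty$, and
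$$q\to Q(\lambda,k,u)-f(k,u),\qquad \Sigma\to-(1+\operatorname{sgn}(\lambda-k))f_u(k,u).$$
Hence, for every $k\in[0,1]$,
$$
\partial_t\langle|\varrho-k|\rangle+\partial_x\langle Q(\varrho,k,u)\rangle+\langle\operatorname{sgn}(\varrho-k)\rangle f_u(k,u)u_x\le C\Delta . \tag{13}
$$

By (11), $\int\langle\varrho(t)^2\rangle\,dx\le\int\rho_0^2+Ct$ for a.e. $t$. Also $\rho(t)\to\rho_0$ weakly in $L^2$ as $t\to0$. Expanding the square and using tightness, we obtain
$$
\operatorname*{ess\,lim}_{t\to0}\int\langle|\varrho(t)-\rho_0|\rangle\,dx=0. \tag{14}
$$

**Step 3: doubling of variables.** Put $a=\varrho(t,x,\theta)$ and $b=\varrho(t',y,\theta')$. Brackets now average over both $\theta$ and $\theta'$. Apply (13) in $(t,x)$ with $k=b$, apply it in $(t',y)$ with $k=a$, and add:
$$
\begin{aligned}
&(\partial_t+\partial_{t'})\langle|a-b|\rangle+\partial_x\langle Q(a,b,u(t,x))\rangle+\partial_y\langle Q(a,b,u(t',y))\rangle\\
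&\qquad\le\langle Q_u(a,b,u(t,x))\rangle\,u_x(t,x)+\mathcal W+C\Delta(t,x)+C\Delta(t',y).
\end{aligned}
$$
Here
$$\mathcal W=\sup_k\big|(f_u(k,u)u_x)(t,x)-(f_u(k,u)u_x)(t',y)\big| .$$
The functions $Q$ and $Q_u$ are continuous, $|Q|\le C|a-b|$, and $\varrho,u_x$ are integrable on strips. No spatial cutoff is therefore needed.

Let $\vartheta_\delta$ be a standard mollifier. Test with $\psi(t)\vartheta_{\delta'}(t-t')\vartheta_\delta(x-y)$, where $\psi\ge0$, and let $\delta'\to0$. From now on $t'=t$. Set
$$E_\delta(t)=\iint\langle|a-b|\rangle\,\vartheta_\delta(x-y)\,dx\,dy .$$
Using (14), we get for a.e. $t<T$
$$
E_\delta(t)\le r(\delta)+2C\int_0^t\!\!\int\Delta, \tag{15}
$$
where
$$
r(\delta)=\iint|\rho_0(x)-\rho_0(y)|\,\vartheta_\delta+\int_0^T\!\!\iint\mathcal W\,\vartheta_\delta+\int_0^T|\mathcal C_\delta|\,dt,
$$
$$
\mathcal C_\delta=\iint\Big\langle\big[Q(a,b,u(x))-Q(a,b,u(y))\big]\vartheta_\delta'(x-y)+Q_u(a,b,u(x))\,u_x(x)\,\vartheta_\delta(x-y)\Big\rangle\,dx\,dy .
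$$

The first two terms of $r(\delta)$ tend to zero by continuity of translations in $L^1$. In $\mathcal C_\delta$, put $y=x-\delta w$. The quotient $\delta^{-1}[Q(a,b,u(x))-Q(a,b,u(y))]$ is the product of two factors:

- $\delta^{-1}(u(x)-u(x-\delta w))$, which tends to $wu_x$ in $L^1(\Omega)$;
- an average of $Q_u$, which is bounded and tends in measure to $Q_u(\varrho(t,x,\theta),\varrho(t,x,\theta'),u)$.

Since $\int(w\vartheta'(w)+\vartheta(w))\,dw=0$, it follows that $\mathcal C_\delta\to0$ in $L^1(0,T)$. Thus $r(\delta)\to0$.

By Jensen's inequality, $\lim_{\delta\to0}E_\delta(t)\ge\int\Delta(t,x)\,dx$. Then (15) and Gronwall's lemma give $\Delta=0$. With tightness, $\xi_\varepsilon\to\rho$ in $L^1(\Omega)$.

Now (13) becomes (3). Moreover $M_t=-f(\rho,u)$, so $u=U(M)$ solves the transport equation. Hence $(\rho,u)$ is an entropy solution.

**Step 4: uniformity in time.** By (15), $\|\rho(t)-\vartheta_\delta*\rho(t)\|_{L^1}\le r(\delta)$ for a.e. $t$. By weak continuity this holds for every $t$. The map $t\mapsto\vartheta_\delta*\rho(t)$ is Lipschitz into $L^1$, because $M_t\in L^\infty_tL^1_x$. Hence $\rho\in C([0,T];L^1)$.

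Pass to a subsequence with $\xi_\varepsilon(t')\to\rho(t')$ in $L^2$ for a.e. $t'$. This also holds at $t'=0$. Let $t_\varepsilon\to t$. Then $\xi_\varepsilon(t_\varepsilon)\to\rho(t)$ weakly in $L^2$. For such $t'<t$, or for $t'=t=0$, inequality (11) gives
$$
\limsup\|\xi_\varepsilon(t_\varepsilon)\|_2^2\le\|\rho(t')\|_2^2+C(t-t').
$$
Letting $t'\uparrow t$ gives strong convergence in $L^2$, and tightness gives convergence in $L^1$. Since $t_\varepsilon$ was arbitrary, the convergence is uniform in time. ∎

## 5. Uniqueness and the rate

**Lemma 8.** *Let $U$ be Lipschitz and let $(\rho,u)$ be an entropy solution. Then $u=U(M)$, and $M$ is a viscosity solution of (4).*

*Proof.* The conservation law provides a potential with $M_x=\rho$, $M_t=-f(\rho,u)$ and $M(0)=M_0$. It lies in $\mathcal M$, so it satisfies (6) and equals $\int_{-\infty}^x\rho$.

The Lipschitz function $w=u-U(M)$ satisfies $w_t+V(\rho,u)w_x=0$ and $w(0)=0$. Thus $\rho|w|$ solves the continuity equation, and its integral remains zero. So $\rho=0$ a.e. on $\{w\ne0\}$, while $\nabla w=0$ a.e. on $\{w=0\}$. It follows that $w_t+V(0,u)w_x=0$ a.e. This equation has a Lipschitz coefficient, so $w=0$.

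Extend $f(k,u)$ by zero for $k\notin[0,1]$. By (3) and the conservation law,
$$\partial_t|\rho-k|+\partial_xQ(\rho,k,u)\le C\qquad\text{for all }k\in\mathbb R.$$
Let $\varphi$ be smooth. Let $\chi\ge0$ be Lipschitz and supported in a fixed small neighbourhood of a point $p_0$ with positive time. Test with $\chi\,\vartheta_\delta(k-\varphi_x)$ and integrate in $k$. Integrate the terms containing $\vartheta_\delta'$ by parts in $k$, using that $|\rho-k|$ and $Q$ are Lipschitz in $k$. As $\delta\to0$ we obtain
$$
\iint|\rho-\varphi_x|\,\chi_t+Q(\rho,\varphi_x,u)\,\chi_x\ge-C_\varphi\iint\chi . \tag{16}
$$

It suffices to check the viscosity inequalities for smooth $\varphi$ at strict extrema. Suppose $M-\varphi$ has a strict local maximum $0$ at $p_0$, and $\varphi_t+f(\varphi_x,u)\ge c>0$ near $p_0$. Take $\chi=(M-\varphi+\sigma)_+$ near $p_0$, extended by zero. The integrand on the left of (16) equals $-|\chi_x|\,(\varphi_t+f(\varphi_x,u))$. Therefore
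$$
0<c\iint|\chi_x|\le C_\varphi\iint\chi\le C_\varphi\operatorname{diam}(\operatorname{supp}\chi)\iint|\chi_x| .
$$
This is false for small $\sigma$. At a minimum, use $\chi=(\varphi-M+\sigma)_+$ in the same way. ∎

The next estimate serves for both theorems. The maps $\phi_\pm$ relabel the cars.

**Proposition 9.** *Let $M$ be a viscosity solution with marker $U\in BV$. Let $M_\varepsilon$ come from a solution of (1) on $[0,T]$ with the same $\rho_0$ and a Lipschitz marker $\widetilde U$. Let $\kappa>0$ and $c,\beta\ge0$. Let $\phi_\pm\in C^1(\mathbb R)$ satisfy $|\phi_\pm'-1|\le\min\{\beta,\frac12\}$. Assume that*
$$
\begin{aligned}
|m'-\phi_+(m)|\le2\kappa&\ \Longrightarrow\ \widetilde U(m')\ge U^*(m)-\beta,\\
|m'-\phi_-(m)|\le2\kappa&\ \Longrightarrow\ \widetilde U(m')\le U_*(m)+\beta,
\end{aligned} \tag{17}
$$
*and that, for all $y$,*
$$
M_0(y-c)+\kappa\le\phi_+(M_0(y)),\qquad \phi_-(M_0(y))\le M_0(y+c)-\kappa. \tag{18}
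$$
*Then, with $\Gamma=C_V(2\beta+4\Theta(\varepsilon/\kappa))$,*
$$
\|M_\varepsilon(t)-M(t)\|_\infty\le\max_\pm\|\phi_\pm-\mathrm{id}\|_\infty+c+\Gamma t\qquad(0\le t\le T).
$$

*Proof.* Define $\Psi$ by $\Psi(0)=0$ and $\Psi'(r)=\max\{-2,\min\{r/\kappa,2\}\}$. Then
$$
\Psi(r)\ge|r|-\kappa/2,\qquad |\Psi'(r\pm\varepsilon s)-\Psi'(r)|\le4\min\{1,\varepsilon s/\kappa\}.
$$
Fix $0<\sigma\le\kappa/(2T)$.

**Upper bound.** We claim that
$$
\Phi(t,x,y)=M_\varepsilon(t,x)-\phi_+(M(t,y))-\Psi(x+c+\Gamma t-y)-\sigma t
$$
is negative for $t\le T$.

By (18), $\Phi(0,\cdot,\cdot)\le-\kappa/2$, $\phi_+(0)\ge\kappa$, and $\phi_+(\bar m)\ge\bar m+\kappa$. Both $M_\varepsilon$ and $M$ satisfy (6), and $\Psi$ is coercive. Hence $\{\Phi\ge0\}$ is compact. If it is nonempty, there is a first time $t_0>0$ with $\Phi(t_0,x_0,y_0)=0$ for some $x_0,y_0$, and $\Phi\le0$ for $t\le t_0$. Put
$$
r_0=x_0+c+\Gamma t_0-y_0,\qquad p=\Psi'(r_0),\qquad m_0=M(t_0,y_0),\qquad d=\phi_+'(m_0).
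$$

Let $X(t)$ be the characteristic of (1) through $(t_0,x_0)$. It is $C^1$, and $M_\varepsilon$ is constant along it. Write $v=X'(t_0)$. The $C^1$ function
$$
\varphi(t,y)=\phi_+^{-1}\big(M_\varepsilon(t_0,x_0)-\Psi(X(t)+c+\Gamma t-y)-\sigma t\big)
$$
touches $M$ from below at $(t_0,y_0)$ within $\{t\le t_0\}$. In particular, $\varphi_y(t_0,y_0)=p/d\in[0,1]$.

The supersolution inequality holds at such a one-sided contact. To see this, subtract $|(t,y)-(t_0,y_0)|^2+\theta/(t_0-t)$ from $\varphi$, let $\theta\downarrow0$, and use upper semicontinuity of $U^*$. We obtain
$$
\sigma\le p\,\big[V(p/d,U^*(m_0))-v-\Gamma\big]. \tag{19}
$$

We now bound $v$ from below. Since $0\le p\le3/2$, we have $\Psi(r_0)=\kappa p^2/2\le9\kappa/8$. The equality $\Phi=0$ then gives $|M_\varepsilon(t_0,x_0)-\phi_+(m_0)|\le2\kappa$. By (17),
$$u_\varepsilon(t_0,x_0)\ge U^*(m_0)-\beta .$$
Maximality in $x$ gives
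$$M_\varepsilon(t_0,x_0+\varepsilon s)-M_\varepsilon(t_0,x_0)\le\Psi(r_0+\varepsilon s)-\Psi(r_0).$$
Integrating against $\mu$ and using (5), we find
$$
\xi_\varepsilon(t_0,x_0)\le\int\Psi'(r_0+\varepsilon s)\,\omega(s)\,ds\le p+4\Theta(\varepsilon/\kappa)\le p/d+\beta+4\Theta(\varepsilon/\kappa).
$$
The monotonicity of $V$ in each variable now yields $v\ge V(p/d,U^*(m_0))-\Gamma$. This contradicts (19).

Thus $\Phi<0$. Taking $y=x+c+\Gamma t$ and using $M_x\le1$ gives the upper bound.

**Lower bound.** Repeat the argument with
$$
\Phi=\phi_-(M(t,y))-M_\varepsilon(t,x)-\Psi(y+c+\Gamma t-x)-\sigma t .
$$
At a first zero, put $r_0=y_0+c+\Gamma t_0-x_0$, $p=\Psi'(r_0)$ and $d=\phi_-'(m_0)$. The subsolution inequality gives $p/d\in[0,1]$ and
$$\sigma\le p\,\big[v-V(p/d,U_*(m_0))-\Gamma\big].$$
Condition (17) gives $u_\varepsilon(t_0,x_0)\le U_*(m_0)+\beta$. Maximality in $x$ gives
$$\xi_\varepsilon(t_0,x_0)\ge\int\Psi'(r_0-\varepsilon s)\,\omega(s)\,ds\ge p/d-\beta-4\Theta(\varepsilon/\kappa).$$
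Hence $v\le V(p/d,U_*(m_0))+\Gamma$, again a contradiction. Take $y=x-c-\Gamma t$ to conclude. ∎

**End of the proof of Theorem 1.** Let $(\rho,u)$ be any entropy solution. By Lemma 8, Proposition 9 applies with
$$\widetilde U=U,\qquad \phi_\pm=\mathrm{id}\pm\kappa,\qquad c=0,\qquad \beta=3L\kappa .$$
This gives the first estimate in (iii). Optimizing in $\kappa$ gives the second.

With $\kappa=\sqrt\varepsilon$ we see that $M=\lim M_\varepsilon$. So there is at most one entropy solution. Proposition 7 now gives (ii), and Lemma 6 gives (iv). ∎

## 6. Discontinuous markers: proof of Theorem 2

We have $\operatorname{Lip}U_h\le|I|/(2h)$. Section 2 therefore gives global existence and $\rho_\varepsilon\le2/\gamma$. Also $\operatorname{TV}(U_h)\le\operatorname{TV}(U)$, so Section 3 applies.

**Existence for the local problem.** Theorem 1 and Lemma 8 provide viscosity solutions $M^h\in\mathcal M$ with markers $U_h$. A subsequence converges uniformly on strips to some $M\in\mathcal M$. Whenever $m_h\to m$,
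$$
U_*(m)\le\liminf U_h(m_h)\le\limsup U_h(m_h)\le U^*(m).
$$
Since $f_u\ge0$, passing to the limit at strict extrema shows that $M$ is a viscosity solution.

Let $\mathcal N$ be the set where $M$ takes one of the countably many values at which $U$ jumps. Off $\mathcal N$, equation (4) holds at every point of differentiability. On $\mathcal N$, we have $\nabla M=0$ a.e. Thus (4) holds a.e. The functions $M$ and $\int_0^MU$ have $(t,x)$-gradients $(-f,\rho)$ and $(-uf,u\rho)$. This proves the two conservation laws.

**Proof of (i) and of uniqueness.** Let $M$ be any viscosity solution, and fix $\beta_0>0$. Write $U=U^1+U^2+U^3$, where:

- $U^1$ is Lipschitz;
- $U^2$ is a step function carrying finitely many of the jumps of $U$, at points $m_j\in(0,\bar m)$;
- $|U^3|\le\beta_0$.

Choose $\ell>0$ so that the intervals $\mathcal I_j=[m_j-4\ell,m_j+4\ell]$ are disjoint and lie in $(0,\bar m)$. By (G), we may also require that $M_0^{-1}(\mathcal I_j)$ has length less than $\beta_0$ for each downward jump $m_j$.

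Choose $\chi\in C^1(\mathbb R;[-1,1])$ equal to $-1$ within distance $\ell$ of these downward jumps, and equal to $1$ at distance at least $2\ell$ from all of them. Set
$$
\delta=2\kappa+h,\qquad \phi_\pm=\mathrm{id}\pm2\delta\chi,\qquad \Lambda=3\operatorname{Lip}U^1+2\|\chi'\|_\infty,\qquad \beta=2\beta_0+\Lambda\delta .
$$
Assume $3\delta<\ell$ and $\Lambda\delta\le\frac12$.

To check (17), let $|m'-\phi_+(m)|\le2\kappa$. Then $U_h(m')$ is an average of values $U(m'')$ with $|m''-\phi_+(m)|\le\delta$. In particular $|m''-m|\le3\delta$.

If no $m_j$ lies in the closed interval between $m$ and $m''$, then $U^2(m'')=(U^2)^*(m)$. Otherwise $\chi(m)$ is the sign of the jump at $m_j$, and $m''-m$ is nonzero with the same sign. In that case $U^2(m'')\ge(U^2)^*(m)$. In both cases $U(m'')\ge U^*(m)-\beta$. The argument for $\phi_-$ is symmetric.

Condition (18) is immediate where $\chi(M_0(y))=1$. Elsewhere $M_0(y)$ lies within $2\ell$ of a downward jump $m_j$, and it suffices to have
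$$
|M_0(y\pm c)-M_0(y)|\ge3\delta. \tag{20}
$$
This holds with $c=\beta_0$, since then $M_0(y\pm c)\notin\mathcal I_j$.

Proposition 9 gives
$$
\|M_\varepsilon(t)-M(t)\|_\infty\le2\delta+c+C_Vt\,\big(2\beta+4\Theta(\varepsilon/\kappa)\big). \tag{21}
$$
Take $\kappa=\sqrt\varepsilon$, let $\varepsilon\to0$, and then let $\beta_0\to0$. This proves (i). Since $M$ was arbitrary, it also proves uniqueness; for that purpose any kernel with $\gamma>0$ may be used.

**Proof of (ii).** Take $U^3=0$ and $\beta=\Lambda\delta$. Choose $\ell$ so that $\rho_0\ge\rho_*>0$ on $M_0^{-1}(\mathcal I_j)$ for each downward jump. Then (20) holds with $c=3\delta/\rho_*$. Apply (21) with $\kappa=\sqrt\varepsilon$.

**Proof of (iii).** We use Tartar's argument [12]. Off $\mathcal N$, $u_\varepsilon\to u$ pointwise. On $\mathcal N$, the nonnegative functions $\xi_\varepsilon$ tend weakly to zero, hence strongly in $L^1_{\rm loc}$. Since $q(0,\cdot)=0$, we get $q(\xi_\varepsilon,u_\varepsilon)-q(\xi_\varepsilon,u)\to0$ in $L^2_{\rm loc}$.

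Every $\alpha\in C^2$ is a difference of convex $C^2$ functions. By (10)–(12), the family
$$\partial_t\alpha(\xi_\varepsilon)+\partial_xq(\xi_\varepsilon,u)$$
is therefore the sum of a family bounded in $L^1$ and a family tending to zero in $H^{-1}_{\rm loc}$. It is also bounded in $W^{-1,\infty}$. Murat's lemma [13] states that such a family is precompact in $H^{-1}_{\rm loc}$.

Let $\nu$ be a Young measure of $\xi_\varepsilon$. The div–curl lemma for the pairs $(\lambda,f)$ and $(\alpha,q)$ gives, at a.e. $(t,x)$,
$$
\iint\Big[(a-b)\big(q(a)-q(b)\big)-\big(\alpha(a)-\alpha(b)\big)\big(f(a)-f(b)\big)\Big]\,d\nu(a)\,d\nu(b)=0,
$$
where the argument $u(t,x)$ is suppressed. Outside one null set this holds for all polynomials $\alpha$ with rational coefficients. By density it holds there for all $\alpha\in C^1$.

Choose $\alpha=f(\cdot,u(t,x))$. The integrand becomes
$$(a-b)\int_b^af_\rho^2-\Big(\int_b^af_\rho\Big)^2 .$$
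By the Cauchy–Schwarz inequality and the nonaffinity assumption, it is positive for $a\ne b$. Hence $\nu$ is a Dirac mass. With tightness, $\xi_\varepsilon\to\rho$ in $L^1(\Omega)$. Since $u_\varepsilon\to u$ a.e. on $\{\rho>0\}$, also $\xi_\varepsilon u_\varepsilon\to\rho u$. ∎

## 7. Sharpness

**Proposition 10.** *Let $\omega$ be supported in $(0,1]$. There are a velocity with $V_\rho<0$, data as in Theorem 1, and $T,c>0$ such that, for small $\varepsilon$,*
$$
\sup_{[0,T]\times\mathbb R}|u_\varepsilon-u|=\sup_{[0,T]\times\mathbb R}|M_\varepsilon-M|\ge c\sqrt\varepsilon .
$$

*Proof.* Take $V$ independent of $u$, with $V'<0$ and $V(\rho)=1/\rho-1$ on $[\frac14,1]$. Take $U(m)=m$ and $\rho_0=\frac12\mathbf 1_{[-1,0)}+\mathbf 1_{[0,1]}$. Then $u=M$ and $u_\varepsilon=M_\varepsilon$.

The flux equals $1-\rho$ on $[\frac14,1]$. Put $w=x+t$. By finite speed of propagation, for some $T>0$,
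$$
M=\tfrac12-t+\tfrac34w+\tfrac14|w|\qquad\text{for }t\le T,\ |w|\le\tfrac14 .
$$
Let $E$ be the supremum in the statement. By Theorem 1, $\kappa:=32E+2\varepsilon\le\frac14$ for small $\varepsilon$. Put
$$
\varphi=\tfrac12-t+\tfrac34w+\frac{w^2}{8\kappa},\qquad \theta=\frac{\omega_1\varepsilon}{8\kappa}.
$$
For $|w|\le\kappa$ we have $M-\varphi\ge|w|/8$, with equality at $w=0$.

Consider a minimum point of $M_\varepsilon-\varphi-\theta t$ on $\{0\le t\le T,\ |w|\le\kappa\}$. Comparison with $w=0$ at the same time gives $|w|\le16E=\kappa/2-\varepsilon$. By minimality and (5), at that point
$$
\xi_\varepsilon\ge A_\varepsilon\varphi_x=\varphi_x+2\theta\ge\tfrac58 .
$$
If its time is positive, differentiating along the characteristic gives
$$
\theta\ge-\varphi_t-v_\varepsilon\varphi_x=1-\varphi_x/\xi_\varepsilon\ge2\theta,
$$
which is false. So the minimum is attained at $t=0$, and it is nonnegative.

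Evaluating at $t=T$, $w=0$ gives $E\ge\theta T$. Equivalently, $E(32E+2\varepsilon)\ge\omega_1T\varepsilon/8$, which proves the claim. ∎

**The condition $V_u\le K|V_\rho|$ cannot be omitted.** Take $V=u(1-\rho^2)$, $\rho_0=\mathbf 1_{[0,1]}$ and $U(m)=2-m$. All other assumptions hold.

The leading characteristic has speed $1$. The characteristic starting at $1-a$ has mass $a$ ahead of it, so $\xi_\varepsilon\le a\|\omega\|_\infty/\varepsilon$ along it. For fixed $\varepsilon$, its speed is at least $1+a-O(a^2)$. It therefore meets the leader by time $1+O(a)$, which is impossible for a Lipschitz flow. For every kernel and every $\varepsilon$, no solution exists beyond $t=1$.

**The role of (a)–(c).** Theorem 1 leaves out only the case in which all three fail: $\omega'=0$ a.e., the support of $\rho_0$ is unbounded, and $U$ decreases somewhere.

For data of infinite mass there is an actual obstruction. Take $\omega=\mathbf 1_{(0,1)}$, $V=u(1-\rho)$, $\rho_0\equiv\frac12$ and $u_0=2+\varepsilon\sin(2\pi x/\varepsilon)$. The $\varepsilon$-periodic solution has $\xi_\varepsilon\equiv\frac12$. Its marker solves $u_t+\frac12uu_x=0$, and its density blows up at $t=1/\pi$, however small $\varepsilon$ is.
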